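\documentclass[letterpaper,10pt]{article}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\wpsi}{\widetilde{\psi}}
\DeclareMathOperator{\Mod}{Mod}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Small asymptotic translation lengths from return times:\\
a short proof of the Kin--Shin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kin and Shin showed that a hyperbolic fibered 3-manifold with first Betti number at least $2$ has a sequence of fibers $R_n$ whose monodromies have asymptotic translation length comparable to $1/|\chi(R_n)|^2$ on the curve complex. We give a short proof. One change of coordinates produces the fibers and shows that the time a fixed flow takes to return to $R_n$ varies by only $O(1/n^2)$. The upper bound follows by looking at level sets of the time coordinate. The same coordinates give the lower bound through pleated surfaces, so we need neither McMullen's description of the fibers nor the train track estimate of Gadre--Tsai. As an application, we recover the upper bound of Baik--Shin--Wu for fibered cones of any dimension.
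\end{abstract}

\section{Introduction}

Throughout, $S$ is a connected oriented surface of finite type and $\Mod(S)$ is its mapping class group. The vertices of the \textit{curve complex} $\C(S)$ are the isotopy classes of essential simple closed curves. Two vertices are joined by an edge of length $1$ when they have disjoint representatives, and $d_{\C}$ denotes distance in the $1$-skeleton. For non-sporadic $S$, an element $f\in\Mod(S)$ has \textit{asymptotic translation length}
$$\ell_{\C}(f)=\liminf_{j\to\infty}\frac{d_{\C}(\alpha,f^j(\alpha))}{j},$$
and every vertex $\alpha$ gives the same value.

By work of Masur and Minsky \cite{MM99}, this number is positive exactly for pseudo-Anosov classes. Gadre and Tsai \cite{GT11} used nested train tracks to show that it is then at least a constant times $1/|\chi(S)|^2$. Kin and Shin \cite{KS19} found that this order is attained by sequences of fibers of a single 3-manifold.

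Their setting is the following. Suppose that $\psi\in\Mod(S)$ is pseudo-Anosov and that its hyperbolic mapping torus $M$ has $b_1(M)\ge2$. Choose a primitive $\psi$-invariant class $\xi_0\in H^1(S;\Z)$. It defines a connected infinite cyclic cover $\wS\to S$. Fix a generator $h$ of the deck group and a lift $\wpsi$ of $\psi$; these commute because $\xi_0$ is invariant. The notation $F_n\asymp G_n$ means that $F_n/G_n$ lies between two positive constants independent of $n$.

\begin{theorem}[Kin--Shin \cite{KS19}]\label{thm:main}
If $n$ is large enough, then $R_n=\wS/\langle h^n\wpsi\rangle$ is a fiber of $M$. Its monodromy $\psi_n$ is induced by $h^{-1}$ and is pseudo-Anosov, and
$$|\chi(R_n)|\asymp n,\qquad \ell_{\C}(\psi_n)\asymp\frac1{|\chi(R_n)|^2}.$$
\end{theorem}

The proof in \cite{KS19} takes the statements about the fibers from McMullen \cite[Theorem 10.2]{McM00} and the lower bound from \cite{GT11}. For the upper bound it cuts $\wS$ into blocks, tracks the blocks met by the iterates of a curve, and chooses a power of $\psi_n$ that places the curve in a gap of its own $\langle h^n\wpsi\rangle$-orbit. Baik, Shin and Wu \cite{BSW21} extended that method using the Teichm\"uller polynomial. Strenner \cite{Str} obtained precise asymptotics in the arc complex for fully punctured fibered faces, using veering triangulations.

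Our proof has no blocks and no orbits to avoid. The time that the suspension flow of $\psi$ takes to return to $R_n$ lies between $1/(n+K)$ and $1/(n-K)$, for a constant $K$. Thus $\psi_n$ acts on the circle-valued time coordinate as a rotation, up to an error
$$\frac1{n-K}-\frac1{n+K}=\frac{2K}{n^2-K^2}.$$
A level curve therefore needs on the order of $n^2$ iterations to meet all the other levels, and this is the upper bound. It is proved in Steps 1 and 2 below, together with the statements about the fibers. A reader who quotes Gadre--Tsai, as \cite{KS19} does, can stop there.

Step 3 replaces that quotation by an area estimate, with a constant depending on $M$ and the chosen data. Apart from textbook topology and hyperbolic geometry, the whole proof uses two general facts, each stated where it is needed: the comparison between arcs and curves, and the existence of pleated surfaces.

Several ingredients have earlier sources. The constant $K$ plays the role of the bound in \cite{KS19} on the displacement of $\wpsi$. Perturbing a closed $1$-form to get a fibration goes back to Tischler \cite{Tis70}, and the Euler class computation is Thurston's \cite{Thu86}. Lemma~\ref{lem:rotation} is in the spirit of the estimates of Bowden, Hensel, Mann, Militon and Webb \cite{BHMMW22}, which relate rotation sets on the torus to the fine curve graph. Realizing the edges of a path in the curve complex by surfaces of bounded diameter is a standard method, developed by Minsky \cite{Min01} from Thurston's work; see \cite{BS19,APT22} for closed mapping tori. Step 3 applies it while keeping track of $n$ and allowing cusps.

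The return time argument is not limited to the sequence $R_n$. In Section~\ref{sec:cone}, which is not needed for Theorem~\ref{thm:main}, it gives a short proof of the main result of \cite{BSW21}.

\begin{theorem}[Baik--Shin--Wu \cite{BSW21}]\label{thm:cone}
Let $P$ be the cone over a compact subset of the interior of a fibered face of $M$, and let $L\subset H^1(M;\R)$ be a rational subspace of dimension $r+1\ge2$. There is a constant $C$ such that
$$\ell_{\C}(\psi_b)\le\frac{C}{|\chi(S_b)|^{1+1/r}}$$
for every primitive integral class $b\in P\cap L$ with non-sporadic fiber $S_b$ and monodromy $\psi_b$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

We replace punctures by boundary circles, so that $S$ and $M$ are compact and the hyperbolic metric lives on the interior of $M$. The \textit{arc and curve complex} $\AC(R)$ of a surface $R$ is defined like $\C(R)$, with essential proper arcs as additional vertices. If $\chi(R)\le-3$, then any two curves satisfy
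\begin{equation}\label{eq:arcs}
d_{\C}(\gamma,\gamma')\le 2\,d_{\AC}(\gamma,\gamma');
\end{equation}
see \cite[proof of Theorem 1.3]{KP10}. For closed surfaces the two complexes coincide.

\begin{lem}\label{lem:rotation}
Let $f$ be a homeomorphism of a compact connected oriented surface $R$ with $\chi(R)\le-3$, and let $\theta:R\to\R/\Z$ be smooth and not null-homotopic. If all values of $\theta\circ f-\theta$ lie in an arc of length $\delta\in(0,1)$, then $\ell_{\C}(f)\le8\delta$.
\end{lem}

\begin{proof}
Call a value regular if it is regular for both $\theta$ and $\theta|_{\partial R}$. Each regular level set is dual to $[d\theta]\neq0$. It therefore has a nonseparating component, which is a vertex of $\AC(R)$. Let $\alpha$ be such a component, and let $m\ge1$ be the largest integer with $m\delta<1$, so that $2m\delta\ge1$.

The set $\theta(f^m(\alpha))$ lies in an arc of length $m\delta<1$. By Sard's theorem, some regular level set misses both $\alpha$ and $f^m(\alpha)$. Hence $d_{\AC}(\alpha,f^m(\alpha))\le2$, and so $d_{\AC}(\alpha,f^{jm}(\alpha))\le2j$ for all $j\ge1$. Now \eqref{eq:arcs} gives $\ell_{\C}(f)\le4/m\le8\delta$.
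\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We compare two height functions, the old one $t$ and a new one $s$. Step 1 constructs $s$ and identifies its fibers. Step 2 applies Lemma~\ref{lem:rotation} to $t$. Step 3 uses $s$ to measure progress in the curve complex.

\medskip
\textbf{Step 1.} (\textit{A change of coordinates})
Represent $\psi$ by a diffeomorphism; the remark after the proof shows that this choice is harmless. Then $M$ is the quotient of $\wS\times\R$ by the deck group $\Z^2$ generated by
$$A(x,t)=(hx,\,t),\qquad B(x,t)=(\wpsi x,\,t-1).$$
The homomorphism $A\mapsto1$, $B\mapsto0$ defines a class in $H^1(M;\Z)$. Integrating a closed $1$-form in this class gives a smooth function $u$ on $\wS\times\R$ with $u\circ A=u+1$ and $u\circ B=u$. Since $\partial u/\partial t$ descends to the compact manifold $M$, there is $K>0$ with $|\partial u/\partial t|\le K$. For $n>K$ put
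\begin{equation}\label{eq:s}
s=nt+u,\qquad\text{so that}\qquad n-K\le\frac{\partial s}{\partial t}\le n+K.
\end{equation}
Thus $(x,s)$ is another global coordinate system on $\wS\times\R$. We have $s\circ A=s+1$ and $s\circ B=s-n$. In the new coordinates, the basis $A^nB$, $A^{-1}$ of the deck group therefore acts by
$$A^nB(x,s)=(h^n\wpsi x,\,s),\qquad A^{-1}(x,s)=(h^{-1}x,\,s-1).$$
The quotient by the first map is $R_n\times\R$. Dividing further by the second exhibits $M$ as the mapping torus of the map $\psi_n:R_n\to R_n$ induced by $h^{-1}$. So $R_n$ is a connected fiber, dual to $n[dt]+[du]$, with monodromy $\psi_n$.

Both $S$ and $R_n$ are transverse to the flow $\partial/\partial t$, so the oriented plane bundle $TM/\langle\partial/\partial t\rangle$ restricts to their tangent bundles. Its Euler class, relative to the outward normal along $\partial M$, takes the value $\chi(S)$ on $[S]$ and $\chi(R_n)$ on $[R_n]$. By linearity, $\chi(R_n)=n\chi(S)+\mathrm{const}$. As $\chi(S)<0$, we get $|\chi(R_n)|\asymp n$.

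\medskip
\textbf{Step 2.} (\textit{The upper bound})
Regard $t=t(x,s)$ as a function of the new coordinates. The identities $t\circ A^nB=t-1$ and $t\circ A^{-1}=t$ give
$$t(h^n\wpsi x,0)=t(x,0)-1,\qquad t(h^{-1}x,0)=t(x,1).$$
By the first, $t(\,\cdot\,,0)$ descends to a map $\theta:R_n\to\R/\Z$. It is not null-homotopic, because a path from $x$ to $h^n\wpsi x$ projects to a loop on which $\theta$ has degree $-1$. By the second, the value of $\theta\circ\psi_n-\theta$ at the image of $x$ is represented by $t(x,1)-t(x,0)$. By \eqref{eq:s},
$$\frac1{n+K}\le t(x,1)-t(x,0)\le\frac1{n-K}.$$
For large $n$, Lemma~\ref{lem:rotation} now yields
\begin{equation}\label{eq:upper}
\ell_{\C}(\psi_n)\le\frac{16K}{n^2-K^2}.
\end{equation}

\medskip
\textbf{Step 3.} (\textit{The lower bound})
Give $N=\operatorname{int}(R_n)\times\R$ the hyperbolic metric lifted from $\operatorname{int}(M)$. A nontrivial loop in $R_n$ is parabolic exactly when it is homotopic into $\partial M$. Lifting the homotopy to $R_n\times\R$ shows that this happens exactly when the loop is peripheral. In particular each essential curve $\alpha$ has a closed geodesic representative $\alpha^*\subset N$.

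For a $\pi_1$-injective surface with this property, Thurston's existence theorem for \textit{pleated surfaces} says the following (\cite[Chapter 8]{Thu79}, \cite[Section 5.3]{CEG87}). If $d_{\C}(\alpha,\beta)\le1$, there are a complete finite-area hyperbolic structure $X$ on $\operatorname{int}(R_n)$ and a $1$-Lipschitz map $g:X\to N$, homotopic to the inclusion, whose image contains $\alpha^*\cup\beta^*$. Moreover, every point of $X$ is interior to a geodesic segment that $g$ maps isometrically to a geodesic segment.

Let $M_0\subset\operatorname{int}(M)$ be the compact complement of a fixed family of open horoball cusp neighborhoods with disjoint closures, and let $N_0\subset N$ be its preimage. Every $\alpha^*$ meets $N_0$, since a horoball contains no complete geodesic.

\begin{claim}
There is a constant $C$, independent of $n$, such that $|s(p)-s(q)|\le Cn^2$ whenever $d_{\C}(\alpha,\beta)\le1$, $p\in\alpha^*\cap N_0$ and $q\in\beta^*\cap N_0$.
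\end{claim}

Fix $\varepsilon>0$ such that every loop of length at most $2\varepsilon$ through a point of $M_0$ is null-homotopic. On the $2\varepsilon$-neighborhood of $M_0$, the form $ds=n\,dt+du$ has norm at most $C_1n$, with $C_1$ independent of $n$. Take $g:X\to N$ as above and put $X_0=g^{-1}(N_0)$.

Since $g$ is $1$-Lipschitz and $\pi_1$-injective, open disks of radius $\varepsilon$ centered in $X_0$ are embedded, and each has area at least $\pi\varepsilon^2$. The area of $X$ is $2\pi|\chi(R_n)|$. A maximal $2\varepsilon$-separated subset of $X_0$ thus has at most $2|\chi(R_n)|/\varepsilon^2=O(n)$ points. The balls of radius $2\varepsilon$ about these points cover $X_0$; in particular, $X_0$ is compact. On each ball, $s\circ g$ varies by at most $4\varepsilon C_1n$. So $s(g(X_0))$ is covered by $O(n)$ intervals of length $O(n)$, and the Claim follows once $X_0$ is known to be connected. When $M$ is closed, $X_0=X$ and we are done.

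When there are cusps, let $c$ be a simple closed curve in $X\setminus X_0$. Then $g(c)$ projects into one cusp, so $c$ is trivial or peripheral. It bounds a disk or once-punctured disk $D$, and we assert that $D\cap X_0=\emptyset$. Write the cusp as $\{z>1\}/\Gamma$, where $z$ is the height in the upper half-space $\mathbb H^3$ and $\Gamma$ is a group of horizontal translations. As $c$ generates $\pi_1(D)$, the map $D\to\operatorname{int}(M)$ lifts to $\mathbb H^3/\Gamma$ with $z>1$ along $c$. If $D$ has a puncture, then $z\to\infty$ there, because the horocycles around it become arbitrarily short and remain essential in $\mathbb H^3/\Gamma$. Hence $z$ attains its minimum on $D$. It has no local minimum along any geodesic of $\mathbb H^3$, so the pleating forces the minimum to occur on $c$. Thus $z>1$ on $D$, as asserted.

Suppose now that $X_0$ is a disjoint union of nonempty compact sets $Y$ and $Z$. Take a compact subsurface neighborhood of $Y$ that misses $Z$, and let $F$ be a component of it meeting $Y$. Each circle of $\partial F$ misses $X_0$, so it bounds some $D$ as above. This $D$ lies on the side away from $F$, since $F$ is connected and meets $X_0$. The union of $F$ and these disks is open and closed in $X$, yet it misses $Z$. This contradiction proves the Claim.

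Finally, fix a curve $\alpha$ and a point $p\in\alpha^*\cap N_0$. The deck transformation $A^{-j}$ is an isometry of $N$ that preserves $N_0$, carries $\alpha^*$ to $\psi_n^j(\alpha)^*$, and lowers $s$ by $j$. Take a sequence $\alpha=\alpha_0,\dots,\alpha_k=\psi_n^j(\alpha)$ with $d_{\C}(\alpha_i,\alpha_{i+1})\le1$ and $k=\max\{1,d_{\C}(\alpha,\psi_n^j(\alpha))\}$. Choose $p_i\in\alpha_i^*\cap N_0$ with $p_0=p$ and $p_k=A^{-j}p$. The Claim gives $j=s(p_0)-s(p_k)\le kCn^2$. Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:lower}
\ell_{\C}(\psi_n)\ge\frac1{Cn^2}.
\end{equation}
In particular no positive power of $\psi_n$ fixes a curve, so $\psi_n$ is pseudo-Anosov by the Nielsen--Thurston classification. Since $|\chi(R_n)|\asymp n$, the theorem follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\noindent\textit{Remark.}
One may also form $R_n$ from a non-smooth homeomorphism of the compact surface $S$, such as the pseudo-Anosov representative. Choose a continuous $v:\wS\to\R$ with $v\circ h=v+1$, set $u(x,j)=v(\wpsi^jx)$ for $j\in\Z$, and interpolate linearly in $t$. This $u$ has the same equivariance as before and is Lipschitz in $t$ with constant $\max|v\circ\wpsi-v|$. The change of coordinates in Step 1 again presents $(R_n,\psi_n)$ as the fiber and monodromy of the class $A\mapsto1$, $B\mapsto-n$. That class determines $\pi_1(R_n)$, its peripheral subgroups, and the outer automorphism induced by $\psi_n$. So the pair is unchanged up to homeomorphism and isotopy.

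\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

We use two results of Thurston \cite[Section 3]{Thu86}. Every class in the open cone over a fibered face is represented by a closed $1$-form that is nonsingular on $M$ and on $\partial M$. Also, $|\chi(S_b)|$ is the Thurston norm of $b$, so it is comparable to a fixed Euclidean norm $|b|$ on $L$.

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Represent a nonzero $a\in P\cap L$ by such a form $\omega_a$. Choose a vector field $V$, tangent to $\partial M$, with $\omega_a(V)>0$. Extend $\omega_a$ to a linear choice $b\mapsto\omega_b$ of closed representatives for the classes in $L$. On a conical neighborhood of $a$ we have $\omega_b(V)\ge c|b|$ for some $c>0$. Finitely many such neighborhoods cover the nonzero classes of $P\cap L$, so it suffices to treat one of them. For a primitive integral $b$ in it, $\omega_b$ defines a fibration with fiber $S_b$. The monodromy $\psi_b$ is the first return map of $V$, and the return times are at most $1/(c|b|)$.

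The integral lattice of $L$ projects orthogonally to a lattice in $b^\perp$ of rank $r$ and covolume $\mathrm{const}/|b|$. By Minkowski's convex body theorem, there is an integral class
$$e=\rho b+w,\qquad \rho\in\R,\quad w\perp b,\quad 0<|w|=O(|b|^{-1/r}).$$
Integrate $\omega_e$ to a map $M\to\R/\Z$, and let $\theta$ be its restriction to $S_b$. Only multiples of $b$ vanish on $S_b$, so $\theta$ is not null-homotopic. Along the flow segment from $x$ to $\psi_b(x)$, the form $\omega_b$ has integral $1$ and $\omega_w$ has integral $O(|w|/|b|)$. Therefore
$$\theta(\psi_b(x))-\theta(x)=\rho+O(|b|^{-1-1/r})\pmod 1,$$
uniformly in $x$. Lemma~\ref{lem:rotation} gives the required bound for all but finitely many $b$, and enlarging $C$ covers the rest.
\end{proof}

\end{document}
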